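\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\om}{\Omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Sharp universal estimates for critical nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu, Peng and Xiong proved that nonnegative solutions of the critical equation for the regional fractional Laplacian of order $2\sigma$ are locally universally bounded if $n\ge4\sigma$. We find the sharp size of this bound, and we show that it fails on all large domains if $n<4\sigma$. For the critical equation with nonnegative potentials we determine, in every dimension, the exact order and rate at which the potentials must vanish at blow-up points. The full analogue of the Weyl vanishing conjecture holds for the half Laplacian exactly when $n\le9$, and for the Laplacian exactly when $n\le14$.
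\end{abstract}

\section{Introduction}

Let $0<\sigma<1$ and $n>2\sigma$, and put $N=n-2\sigma$ and $p=\frac{n+2\sigma}{n-2\sigma}$. Given an open set $\om\subset\R^n$ which contains the unit ball $B_1$, the critical equation for the regional fractional Laplacian is
\be\label{eq:reg}
(-\Delta_\om)^\sigma u(x):=c_{n,\sigma}\,\mathrm{P.V.}\int_\om\frac{u(x)-u(y)}{|x-y|^{n+2\sigma}}\ud y=u(x)^p\quad\mbox{in }B_1,\qquad u\ge0\quad\mbox{in }\om.
\ee
Here $c_{n,\sigma}$ is the normalizing constant of $(-\Delta)^\sigma$. Solutions are taken in $C^2(\om)$, with zero extension in $\mathcal L_\sigma:=L^1(\R^n,(1+|x|)^{-n-2\sigma}\mathrm{d}x)$. Let $M(\om)$ be the supremum of $\|u\|_{L^\infty(B_{1/2})}$ over all solutions. The standard bubbles show that $M(\R^n)=\infty$. Niu-Peng-Xiong \cite{NPX} discovered that $M(\om)<\infty$ if $|\R^n\setminus\om|>0$ and $n\ge4\sigma$. Our first theorem computes $M(\om)$ in terms of
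\[
A_\om(x):=c_{n,\sigma}\int_{\R^n\setminus\om}\frac{\mathrm{d}y}{|x-y|^{n+2\sigma}}.
\]

\begin{thm}\label{thm:1}
Suppose that $B_1\subset\om$ and $A:=A_\om(0)>0$. There are constants $c,C>0$, depending only on $n$ and $\sigma$, with the following properties.
\begin{itemize}
\item[(i)] $M(\om)\le CA^{-\frac{n-2\sigma}{2(n-4\sigma)}}$ if $n>4\sigma$, and $M(\om)\le e^{C/A}$ if $n=4\sigma$.
\item[(ii)] Let $B_2\subset\om$ and $A\le c$. Then $M(\om)\ge cA^{-\frac{n-2\sigma}{2(n-4\sigma)}}$ if $n>4\sigma$, $M(\om)\ge e^{c/A}$ if $n=4\sigma$, and $M(\om)=\infty$ if $n<4\sigma$.
\end{itemize}
Moreover, for $n\le3$ and each such $\om$ there is $\varepsilon>0$ such that $M(\om)<\infty$ for $\frac n4<\sigma<\frac n4+\varepsilon$.
\end{thm}

Thus the universal bound holds for all $\om$ with $|\R^n\setminus\om|>0$ if and only if $n\ge4\sigma$. Below this dimension the answer depends on $\om$.

The zero extension of a solution of \eqref{eq:reg} satisfies $(-\Delta)^\sigma u-A_\om u=u^p$ in $B_1$. This leads to the equation
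\be\label{eq:main}
(-\Delta)^\sigma u-a(x)u=u^p\quad\mbox{in }B_3,\qquad u\ge0\quad\mbox{in }\R^n,
\ee
with $a\ge0$ and $u\in C^2(B_3)\cap\mathcal L_\sigma$. From now on $\sigma=1$ is allowed too.

The model for \eqref{eq:main} is the Yamabe equation, for which Schoen conjectured that the Weyl tensor vanishes to high order at blow-up points. This is true for $n\le24$, by Li-Zhang \cite{LZ}, Marques \cite{M1} and Khuri-Marques-Schoen \cite{KMS}. It is false for $n\ge25$, by Marques \cite{M2}, who built on the examples of Brendle \cite{B} and Brendle-Marques \cite{BM}. The sharp order in all dimensions was found recently by Gong-Li-Matos \cite{GLM}. For non-geometric potentials and $\sigma=1$, see Druet \cite{D}.

For \eqref{eq:main}, the corresponding conjecture is that $a$ vanishes to order greater than $n-4\sigma$ at a blow-up point. Here the order of $a$ at $x$ is the least $k\le\infty$ with $\nabla^ka(x)\ne0$. It is proved in \cite{NPX} that solutions are compact if $a>0$ and $n\ge4\sigma$, or if $\Delta a>0$ on $\{a=0\}$ and $n\ge4\sigma+2$, and a vanishing rate for $a$ and $\Delta a$ is given there. These results were extended to $1\le\sigma<n/2$ by Niu-Tang-Zhou \cite{NTZ} and to the Heisenberg group by Qiang-Tang-Zhang-Zhou \cite{QTZZ}. Both \cite{NPX} and \cite{NTZ} leave the vanishing of higher derivatives open, and \cite{NPX} predicts blow-up for $a>0$ when $n<4\sigma$. We settle both questions. Define
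\be\label{eq:gamma}
d_j:=\frac{\mathrm{d}^{j+1}}{\mathrm{d}t^{j+1}}\Big|_{t=1}\frac{t^{\frac n2+j}}{(1+t)^{N-j}},\qquad
\gamma:=\min\Big(\{n-4\sigma\}\cup\{4j:\ j\ge1,\ d_j\le0\}\Big).
\ee
Put $n_1=4\sigma^2+10\sigma+4$ and $n_2=\frac13(4\sigma^2+22\sigma+18)$. For $0<\sigma\le1$ we shall see that
\be\label{eq:table}
\gamma=\begin{cases}
n-4\sigma&\mbox{if }n<\min\{n_1,n_2\},\\
\min\{8,n-4\sigma\}&\mbox{if }n_2\le n<n_1,\\
4&\mbox{if }n\ge n_1.
\end{cases}
\ee
We write $C^s$ for the usual H\"older classes, with $C^s=L^\infty$ if $s\le0$.

\begin{thm}\label{thm:2}
Let $s\le\gamma$, $a\ge0$ and $\|a\|_{C^s(B_3)}\le A_0$. Let $u$ solve \eqref{eq:main}. Then, at every $x\in\bar B_1$ with $u(x)\ge1$,
\be\label{eq:rate}
|\nabla^ka(x)|\le Cu(x)^{-\frac{2(s-k)}{n-2\sigma}}\qquad\mbox{for all integers }0\le k<s.
\ee
Suppose in addition that either $s=\gamma=n-4\sigma$, or $|\nabla a|\le A_0a$ in $B_3$. Then
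\be\label{eq:int}
\int_{B_{3/2}}\frac{a(y)\ud y}{(u(x)^{-2/N}+|x-y|)^{2N}}\le C
\ee
at the same points, and
\be\label{eq:harnack}
\sup_{B_1}u\cdot\inf_{B_1}u+\int_{B_1}u^{\frac{2n}{n-2\sigma}}\le C.
\ee
The constant $C$ depends only on $n,\sigma,s$ and $A_0$.
\end{thm}

In this notation the rates in \cite{NPX} reach $s=\min\{n-4\sigma,2+2\sigma\}$, and those in \cite{NTZ} reach $s=\min\{n-4\sigma,4\}$, up to logarithms. They hold at selected points, assume $\Delta a\ge0$ where $a$ is small, and in high dimensions require the point to be almost a maximum of $u$ on a fixed ball. None of these restrictions is needed in Theorem \ref{thm:2}.

Let $\kappa=\gamma$ if $\gamma<n-4\sigma$. Otherwise let $\kappa$ be the least nonnegative even integer greater than $n-4\sigma$. The next theorem says that $\kappa$ is the exact vanishing order and that $\gamma$ is the best exponent in \eqref{eq:rate}.

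\begin{thm}\label{thm:3}
\begin{itemize}
\item[(i)] Let $n\ge4\sigma$. Let $u_i$ solve \eqref{eq:main} with potentials $a_i\ge0$ which are bounded in $C^\kappa(B_3)$ and converge uniformly to $a$. If $\bar B_1\ni x_i\to\bar x$ and $u_i(x_i)\to\infty$, then $\nabla^ka(\bar x)=0$ for all $k<\kappa$. Consequently, if $a\ge0$, $\|a\|_{C^\kappa(B_3)}\le A_0$ and $\sum_{k<\kappa}|\nabla^ka|\ge1/A_0$ in $B_1$, then every solution satisfies $u\le C(n,\sigma,A_0)$ in $B_1$.
\item[(ii)] For every $n>2\sigma$ there are potentials $0\le a_i\to a$ in $C^\infty(\bar B_3)$ and solutions $u_i$ such that $u_i(0)\to\infty$ and $a$ has order exactly $\kappa$ at $0$. If $n>4\sigma$, then also $a_i(0)\ge c\,u_i(0)^{-\frac{2\gamma}{n-2\sigma}}$ for some $c>0$.
\end{itemize}
\end{thm}

For $\sigma=\frac12$ the conjectured vanishing holds if $n\le9$, and $\kappa=4$ if $n\ge10$. For $\sigma=1$ it holds if $n\le14$, while $\kappa=8$ if $15\le n\le17$ and $\kappa=4$ if $n\ge18$. In general, the non-degeneracy condition of \cite{NPX} can be weakened if $4\sigma+4\le n<n_1$, and it is optimal for uniform bounds if $n\ge n_1$. Bounds in $C^2$ follow from bounds in $L^\infty$ by the interior estimates of Jin-Li-Xiong \cite{JLX1}.

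One can also keep the potential fixed. Call $0$ a \emph{blow-up point of $a$} if, for some $r>0$, equation \eqref{eq:main} with $B_r$ in place of $B_3$ has solutions $u_i$ with $u_i(x_i)\to\infty$ and $x_i\to0$.

\begin{thm}\label{thm:4}
\begin{itemize}
\item[(i)] If a smooth $a\ge0$ has order greater than $n-4\sigma$ at $0$, then $0$ is a blow-up point of $a$. This applies to every smooth $a\ge0$ when $n<4\sigma$. If $\gamma=n-4\sigma$, the converse holds.
\item[(ii)] If $n\ge n_1+1$, or if $\sigma=1$ and $15\le n\le17$, then some smooth $a\ge0$ has a blow-up point at which its order is exactly $\kappa$.
\end{itemize}
\end{thm}

We do not determine the least order for a \emph{fixed} potential in the remaining dimensions. For $\sigma=\frac12$ only $n=10$ remains, and for $\sigma=1$ only $n=18$. Nor do we characterize the sets with $M(\om)<\infty$ when $n<4\sigma$.

The proofs work for all $0<\sigma<n/2$, with $\gamma$ given by \eqref{eq:gamma}. For $\sigma>1$, Theorem \ref{thm:2} and Theorem \ref{thm:3}(i) hold for the integral equation \eqref{eq:IE} below, which includes that of \cite{NTZ}. The examples are smooth positive solutions of \eqref{eq:main} for every $\sigma$.

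As in \cite{JLX2,NTZ}, we start from Green's representation. As in Chen-Lin \cite{CL} and \cite{LZ,M1,NPX}, we normalize the difference between a rescaled solution $w$ and a bubble $U$, and pass to a linear limit equation. The difference is that we do not use isolated or isolated simple blow-up points. By convexity, $w^p-U^p-pU^{p-1}(w-U)\ge0$ everywhere. Hence the other bubbles, the exterior data and the potential all act on a given bubble as nonnegative sources, and a weighted $L^1$ norm controls them. The problem is then reduced to the sign of one linear functional on nonnegative polynomials, and no correctors are needed. The examples come from a Lyapunov-Schmidt reduction. The use of polynomial perturbations in high dimensions goes back to \cite{B,BM,M2}, and the gluing in Proposition \ref{prop:fixed} follows the same scheme as \cite{GLM}.

Section \ref{sec:2} decides the sign of this functional. Section \ref{sec:3} collects the linear theory. The a priori analysis is in Section \ref{sec:4} and the examples are in Section \ref{sec:5}. The theorems are deduced in Section \ref{sec:6}.

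\section{A lemma on nonnegative polynomials}\label{sec:2}

Let $0<\sigma<n/2$ and $\jb y=(1+|y|^2)^{1/2}$. Let $If=c_*|\cdot|^{-N}*f$ be the inverse of $(-\Delta)^\sigma$, and let $U$ be the positive multiple of $\jb y^{-N}$ with $U=I(U^p)$. Put
\[
Z_0=\frac{|y|^2-1}{|y|^2+1}U=-\frac2N\Big(y\cdot\nabla U+\frac N2U\Big),\qquad
Z_j=\frac{2y_j}{1+|y|^2}U=-\frac2N\partial_jU\quad(1\le j\le n).
\]
For polynomials of degree less than $n-4\sigma$, and for $P=0$, define
\[
\Lambda(P)=\int_{\R^n}PUZ_0\ud y.
\]
Integration by parts gives
\be\label{eq:hom}
p\int U^{p-1}Z_0=\int U^p,\qquad \Lambda(P)=\frac{2\sigma+l}{N}\int PU^2\quad\mbox{if $P$ is homogeneous of degree $l$}.
\ee

\begin{lem}\label{lem:poly}
\begin{itemize}
\item[(i)] If $P\ge0$, $P\not\equiv0$ and $\deg P<\gamma$, then $\Lambda(P)>0$.
\item[(ii)] If $\gamma<n-4\sigma$, there is a radial polynomial $P\ge0$ with leading term $|y|^\gamma$ such that $P(0)>0$ and $\Lambda(P)\le0$.
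\end{itemize}
\end{lem}

\begin{proof}
The spherical average of a nonzero $P\ge0$ is $Q(|y|^2)$, where $Q$ is a nonzero polynomial, $Q\ge0$ on $[0,\infty)$ and $2\deg Q=\deg P<n-4\sigma$. Call such $Q$ admissible. Then $\Lambda(P)$ is a positive multiple of
\[
L(Q)=\int_0^\infty(t-1)Q(t)\omega(t)\ud t,\qquad\omega(t)=t^{\frac n2-1}(1+t)^{-N-1}.
\]
Let $0\le4j<n-4\sigma$, so that $\omega$ has finite moments up to order $2j+1$. The Rodrigues formula
\[
\pi_j=\frac1\omega\frac{\mathrm{d}^{j+1}}{\mathrm{d}t^{j+1}}\big[t^{j+1}(1+t)^{j+1}\omega\big]
\]
defines a polynomial of degree at most $j+1$. We have $\pi_j(0)>0$, and $\pi_j(1)$ has the sign of $d_j$. Integrating by parts, we find that $\pi_j$ is $\omega$-orthogonal to all polynomials of degree at most $j$. The boundary terms vanish, being $O(t^{n/2})$ at $0$ and $O(t^{2j+2\sigma-n/2})$ at infinity. Hence $\pi_j$ has $j+1$ simple zeros $0<t_0<\dots<t_j$, and there are $\omega_k>0$ such that
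\[
\int_0^\infty q\,\omega\ud t=\sum_{k=0}^j\omega_kq(t_k)\qquad\mbox{whenever }\deg q\le2j+1.
\]
This is Gauss quadrature \cite[Chapter III]{S}, whose proof uses only the moments up to order $2j+1$.

Suppose that $t_0>1$. An admissible $Q$ of degree at most $2j$ cannot vanish at all the $t_k$, since these zeros would be double. So $L(Q)>0$. If $Q$ is admissible of degree $2j+1$, then $(t-1)Q-c\pi_j^2$ has degree at most $2j+1$ for some $c>0$. So
\[
L(Q)=c\int_0^\infty\pi_j^2\omega\ud t+\sum_k\omega_k(t_k-1)Q(t_k)>0.
\]
If instead $t_0\le1$, then $Q=\prod_{k\ge1}(t-t_k)^2$ has degree $2j$, $Q(0)>0$ and $L(Q)\le0$.

It remains to prove that if $d_0,\dots,d_{j-1}>0$, then $t_0>1$ is equivalent to $d_j>0$. This is clear for $j=0$, and $d_0=2^{-N}\sigma>0$. For $j\ge1$, induction shows that $L>0$ on admissible polynomials of degree $2j-2$. The choice $Q=\prod_{k\ge2}(t-t_k)^2$ gives $t_1>1$. Since $\pi_j(0)>0$, it follows that $\pi_j(1)>0$ if and only if $t_0>1$.
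\end{proof}

Direct differentiation gives
\[
d_1=2^{-N-1}\big(4(\sigma+1)^2-N\big),\qquad d_2=2^{-N}(\sigma+2)\big(4(\sigma+2)^2+2-3N\big).
\]
Thus, for $j=1,2$, we have $d_j\le0$ if and only if $n\ge n_j$. Since $n_1-4\sigma>4$, and $n_2-4\sigma<12$ for $\sigma\le1$, we obtain \eqref{eq:table}.

\section{Green's representation and the linearized operator}\label{sec:3}

We shall estimate nonnegative functions $u\in C(\bar B_2)$ which satisfy
\be\label{eq:IE}
u(x)=\int_{B_2}G(x,y)(au+u^p)(y)\ud y+h(x)\qquad\mbox{for }x\in B_{3/2}.
\ee
Here $G(x,y)=c_*|x-y|^{-N}+H(x,y)$ and, for $x\in B_{3/2}$ and $y\in B_2$,
\be\label{eq:G}
|H|+|\nabla_xH|\le A_1,\qquad G\ge A_1^{-1}|x-y|^{-N},\qquad h\ge0,\qquad|\nabla h|\le A_1h.
\ee

For $0<\sigma\le1$, every solution of \eqref{eq:main} with $a\ge0$ has this form, with $A_1=A_1(n,\sigma)$. Indeed, let $G$ be the Dirichlet Green function of $B_{5/2}$. The bounds on $G$ and $H$ follow from its explicit formula; see \cite{Bu} for $\sigma<1$. By Green's representation in $B_{5/2}$, the function $h$ defined by \eqref{eq:IE} is nonnegative (on all of $\R^n$ if $\sigma<1$), and it is $\sigma$-harmonic in $B_2$. Differentiating its Poisson integral in $B_{7/4}$ gives $|\nabla h|\le Ch$ in $B_{3/2}$.

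We use the elementary estimates
\be\label{eq:riesz}
I(\jb\cdot^{-s-2\sigma})\le C\jb y^{-s}\quad(0<s<N),\qquad I(\jb\cdot^{-t})\le C\jb y^{-N}\quad(t>n).
\ee
By scaling, the second one gives
\be\label{eq:tail}
I(U^p\one_{\{|z|>R\}})(y)\le CR^{-2\sigma}(R+|y|)^{-N}\qquad(R\ge1).
\ee
If $f(-y)=-f(y)$, then also
\be\label{eq:odd}
|If(y)|\le C\jb y^{t}\,I(\jb\cdot^{-t}|f|)(y)\qquad(0\le t\le1).
\ee
This is obvious for the part of the integral over $|z|\le2\jb y$. On the rest we may replace the kernel by $\frac12(|y-z|^{-N}-|y+z|^{-N})=O(|y||z|^{-1}|y-z|^{-N})$.

Let $\|\phi\|_s=\sup\jb y^s|\phi(y)|$, let $X=\{\phi\in C(\R^n):\|\phi\|_N<\infty\}$, and let $T\phi=I(pU^{p-1}\phi)$. Part (i) below is the known non-degeneracy of the bubble; see \cite{DPS}.

\begin{lem}\label{lem:lin}
\begin{itemize}
\item[(i)] The solutions of $\phi=T\phi$ in $L^1(U^p\mathrm{d}y)$ are the linear combinations of $Z_0,\dots,Z_n$.
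\item[(ii)] There is a linear map $S:X\to X$, commuting with $y\mapsto-y$, such that $(1-T)Sg=g$ whenever $\int U^{p-1}gZ_j=0$ for all $j$. Moreover
\[
\|Sg\|_s+\|Tg\|_s\le C_s\|g\|_s
\]
for $0\le s\le N$, and also for $s=-1$ if $g$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
Regard $\phi/U$ as a function on $\mathbb S^n$ by stereographic projection. Then $L^1(U^p\mathrm{d}y)$ becomes $L^1(\mathbb S^n)$, and $T$ becomes the operator with kernel a multiple of $|\xi-\eta|^{-N}$. On spherical harmonics of degree $l$ its eigenvalue is
\[
p\,\frac{\Gamma(\frac n2+\sigma)\Gamma(l+\frac n2-\sigma)}{\Gamma(\frac n2-\sigma)\Gamma(l+\frac n2+\sigma)},
\]
which equals $1$ only for $l=1$. This proves (i). The form of the kernel also shows that $T$ is compact on $X$ and symmetric for the product $\int U^{p-1}\phi\psi$. Let $\Pi$ be the orthogonal projection onto the span of the $Z_j$. By the Fredholm alternative, $S=(1-T)^{-1}(1-\Pi)$ is bounded from $X$ to $\ker\Pi$.

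Let $0\le s\le N$, or let $g$ be odd and $-1\le s\le N$. Then $\|\Pi g\|_N\le C\|g\|_s$, since $|Z_j|\le CU/\jb y$ for $j\ge1$. Also
\[
\|Tg\|_{\min\{s+\sigma,N\}}\le C\|g\|_s.
\]
This follows from \eqref{eq:riesz} if $s+\sigma>0$. Otherwise we first apply \eqref{eq:odd} with $0<s+\sigma+t<N$. Now (ii) follows from $S=(1-\Pi)(1+T+\dots+T^{k-1})+ST^k$ with $k$ large.
\end{proof}

\section{Analysis of blow-up points}\label{sec:4}

In this section $u_i$ solves \eqref{eq:IE} with data $a_i,G_i,h_i$, where $0\le a_i\le A_0$ and \eqref{eq:G} holds with a fixed $A_1$. Constants are independent of $i$, and we pass to subsequences freely.

Given $\xi_i\in B_{5/4}$ and $\mu_i\to0$, set $D_i=(B_{3/2}-\xi_i)/\mu_i$, $D_i'=(B_2-\xi_i)/\mu_i$ and
\begin{gather*}
w_i(y)=\mu_i^{N/2}u_i(\xi_i+\mu_iy),\qquad b_i(y)=\mu_i^{2\sigma}a_i(\xi_i+\mu_iy),\\
\tilde h_i(y)=\mu_i^{N/2}h_i(\xi_i+\mu_iy),\qquad\tilde G_i(y,z)=\mu_i^NG_i(\xi_i+\mu_iy,\xi_i+\mu_iz).
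\end{gather*}
Write $\tilde G_i[f]=\int_{D_i'}\tilde G_i(\cdot,z)f(z)\ud z$. Then
\be\label{eq:w}
w_i=\tilde G_i[b_iw_i+w_i^p]+\tilde h_i\quad\mbox{in }D_i.
\ee
The kernel $\tilde G_i$ is comparable to $|y-z|^{-N}$, and
\be\label{eq:Gi}
\big|\tilde G_i-c_*|y-z|^{-N}\big|\le A_1\mu_i^N,\qquad|\nabla_y\tilde G_i|\le\frac{C\tilde G_i}{|y-z|},\qquad|\nabla\tilde h_i|\le A_1\mu_i\tilde h_i.
\ee

\begin{lem}\label{lem:bubble}
Suppose that $x_i\in\bar B_1$ and $\rho_i:=u_i(x_i)^{-2/N}\to0$. Let $L_i\to\infty$ with $L_i\rho_i\to0$. Then we can choose $\xi_i$ and $\mu_i$, with $|\xi_i-x_i|\le2L_i\rho_i$ and $\mu_i\le C\rho_i$, such that
\be\label{eq:bubble}
w_i\to U\ \mbox{ locally uniformly},\qquad\int_{B_1}(w_i-U)Z_j=0\quad(0\le j\le n).
\ee
\end{lem}

\begin{proof}
First let $\xi_i$ maximize $(L_i\rho_i-|x-x_i|)u_i(x)^{2/N}$, and let $\mu_i=u_i(\xi_i)^{-2/N}$. Then $\mu_i\le\rho_i$, $w_i(0)=1$ and $w_i\le2^{N/2}$ in $B_{L_i/2}$.

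Fix $R$. In \eqref{eq:w}, the integral over $B_{2R}$ is equicontinuous on $B_R$. The remainder lies between $0$ and $w_i$, so by \eqref{eq:Gi} its gradient is at most $C/R+o(1)$ on $B_R$. Hence $w_i\to w$ locally uniformly, and letting $R\to\infty$ gives $w=I(w^p)+c$ with a constant $c\ge0$. Since $w\ge c$ and $I(1)=\infty$, we have $c=0$. By Chen-Li-Ou \cite{CLO} and Li \cite{L}, every positive continuous solution of $w=I(w^p)$ is obtained from $U$ by a translation and a dilation. After changing $\xi_i$ by $O(\mu_i)$ and $\mu_i$ by a fixed factor, we have $w=U$.

The continuous maps
\[
(t,z)\mapsto\Big(\int_{B_1}\big(t^{N/2}w_i(z+ty)-U(y)\big)Z_j(y)\ud y\Big)_{0\le j\le n}
\]
converge uniformly near $(1,0)$. The limit is smooth and vanishes at $(1,0)$, with invertible differential $-\frac N2(\int_{B_1}Z_jZ_l)_{j,l}$. By degree theory the maps have zeros tending to $(1,0)$. One more adjustment of $\xi_i$ and $\mu_i$ gives \eqref{eq:bubble}.
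\end{proof}

For the rest of the section we assume \eqref{eq:bubble}. Define
\[
v_i=(w_i-U)\one_{D_i},\qquad m_i=(b_iw_i+w_i^p)\one_{D_i'}-(U^p+pU^{p-1}v_i)\one_{D_i}.
\]
Since $t\mapsto t^p$ is convex,
\be\label{eq:convex}
m_i\ge b_iw_i\one_{D_i'}\ge0.
\ee
Equation \eqref{eq:w} becomes
\be\label{eq:v}
v_i=\tilde G_i[pU^{p-1}v_i+m_i]+\tilde h_i+e_i\quad\mbox{in }D_i,
\ee
where, by \eqref{eq:tail},
\be\label{eq:e}
e_i(y):=\tilde G_i[U^p\one_{D_i}](y)-U(y)=\mu_i^N\int_{D_i}H_i(\xi_i+\mu_iy,\xi_i+\mu_iz)U(z)^p\ud z+O(\mu_i^n).
\ee
The quantity to be estimated is
\[
E_i:=\mu_i^N+\tilde h_i(0)+\int_{\R^n}\big(U^p|v_i|+Um_i\big).
\]

\begin{prop}\label{prop:balance}
Suppose that $b_i/E_i$ converges locally uniformly to a polynomial $P$. Then $P=0$ or $\deg P<n-4\sigma$. Along a subsequence there are $R_i\to\infty$, with $\mu_iR_i\to0$, such that the limits
\[
\beta=\lim\frac{\tilde G_i[m_i\one_{\{|z|>R_i\}}](0)+\tilde h_i(0)}{E_i}\ge0,\qquad\beta'=\lim\frac{e_i(0)}{E_i}
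\]
exist and satisfy
\be\label{eq:balance}
\Lambda(P)+(\beta+\beta')\int U^p=0.
\ee
If $P=0$ and $\beta=\beta'=0$, then $\mu_i^N/E_i\to1$.
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} Let $\phi_i=v_i/E_i$ and $F_i=pU^{p-1}\phi_i+m_i/E_i$, so that $\int U|F_i|\le p$. By \eqref{eq:Gi} and \eqref{eq:e}, we have $\tilde h_i+|e_i|\le CE_i$ in $D_i$. Thus \eqref{eq:v} gives $|\phi_i|\le CI|F_i|+C$ in $\R^n$. By Fubini's theorem and \eqref{eq:tail},
\[
\int_{|y|>R}U^p|\phi_i|\le CR^{-2\sigma}\Big(\int U|F_i|+1\Big)\le CR^{-2\sigma}.
\]
On $B_R$, the function $\phi_i$ is the sum of $I(F_i\one_{B_{2R}})$, a function bounded in $C^{0,1}(B_R)$, and a term $O(\mu_i^{2\sigma})$. The operator $I:L^1(B_{2R})\to L^1(B_R)$ is compact. Therefore $\phi_i\to\phi$ in $L^1(U^p\mathrm{d}y)$ for some $\phi$.

\emph{Step 2: the limit equation.} On each fixed ball, $0\le m_i-b_iw_i\le Cv_i^2=o(1)E_i|\phi_i|$. Hence $m_i/E_i\to PU$ in $L^1_{loc}$, and $\int PU^2\le1$. As $P\ge0$, this forces $P=0$ or $\deg P<n-4\sigma$. Let $R_i\to\infty$ so slowly that $\mu_iR_i\to0$ and
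\[
F_i':=pU^{p-1}\phi_i+\one_{B_{R_i}}m_i/E_i\ \to\ F:=pU^{p-1}\phi+PU\quad\mbox{in }L^1(U\mathrm{d}y).
\]
Since $I(U^p)=U$, we get $IF_i'\to IF$ in $L^1(U^p\mathrm{d}y)$. The functions $\mu_i^N\one_{D_i'}$ are bounded by $CU$ and tend to $0$. So $|\tilde G_i[F_i']-IF_i'|\le A_1\mu_i^N\int_{D_i'}|F_i'|\to0$.

Next let $g_i=(\tilde G_i[m_i\one_{\{|z|>R_i\}}]+\tilde h_i)/E_i$. Then $g_i(0)$ is comparable to
\be\label{eq:far}
\frac1{E_i}\Big(\int_{|z|>R_i}Um_i+\tilde h_i(0)\Big)\le1.
\ee
Since $m_i\ge0$, \eqref{eq:Gi} gives $|\nabla g_i|\le o(1)g_i$ on compact sets. So $g_i$ tends locally uniformly to a constant $\beta\ge0$. By \eqref{eq:e}, $e_i/E_i$ tends locally uniformly to a constant $\beta'$. We conclude that
\[
\phi=I(pU^{p-1}\phi+PU)+\beta+\beta'.
\]

\emph{Step 3: conclusion.} Multiply this equation by $pU^{p-1}Z_0$ and integrate. All integrals converge absolutely because $|Z_0|\le U$. Using $TZ_0=Z_0$ and \eqref{eq:hom}, we obtain \eqref{eq:balance}.

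If $P=0$ and $\beta=\beta'=0$, then $\phi=T\phi$. By \eqref{eq:bubble}, $\int_{B_1}\phi Z_j=0$ for all $j$, so $\phi=0$ by Lemma \ref{lem:lin}. Thus $\int U^p|v_i|$ and $\int_{B_{R_i}}Um_i$ are $o(E_i)$, and \eqref{eq:far} tends to $0$. This means that $E_i=\mu_i^N+o(E_i)$.
\end{proof}

\begin{prop}\label{prop:E}
We have $E_i\le C\mu_i^{2\sigma+s}$ in each of the following cases:
\begin{itemize}
\item[(a)] $s\le\gamma$ and $\|a_i\|_{C^s(B_2)}\le A_0$;
\item[(b)] $s=n-4\sigma$ and $|\nabla a_i|\le A_0a_i$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\mu_i^{2\sigma+s}=o(E_i)$ along a subsequence. Since $2\sigma+s\le N$, we also have $\mu_i^N=o(E_i)$. By \eqref{eq:convex} and \eqref{eq:bubble},
\be\label{eq:b}
\int_{B_1}b_i\le CE_i.
\ee
In case (a), Taylor's formula gives, on each fixed ball,
\be\label{eq:taylor}
b_i=P_i+O(\mu_i^{2\sigma+s}),\qquad P_i(y)=\sum_{|\alpha|<s}\mu_i^{2\sigma+|\alpha|}\frac{\partial^\alpha a_i(\xi_i)}{\alpha!}y^\alpha,
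\ee
where $P_i=0$ if $s\le0$. By \eqref{eq:b}, the coefficients of $P_i/E_i$ are bounded. So $b_i/E_i$ tends locally uniformly to a polynomial $P\ge0$. In case (b), $b_i=(1+o(1))b_i(0)$ on each fixed ball, and the same holds with $P$ constant.

In both cases $P=0$ or $\deg P<\gamma$. For (b), note that $P\ne0$ implies $n>4\sigma$ by Proposition \ref{prop:balance}, and then $\gamma>0$. By \eqref{eq:e}, $\beta'=0$. Now \eqref{eq:balance} and Lemma \ref{lem:poly}(i) give $P=0$ and $\beta=0$. Hence $\mu_i^N/E_i\to1$, a contradiction.
\end{proof}

\begin{cor}\label{cor:E}
In case (a),
\be\label{eq:c1}
|\nabla^ka_i(x)|\le C(\mu_i+|x-\xi_i|)^{s-k}\qquad\mbox{for }x\in B_2,\ 0\le k<s.
\ee
In either case, if $s=n-4\sigma$, then
\be\label{eq:c2}
\int_{B_{3/2}}\frac{a_i(x)\ud x}{(\mu_i+|x-\xi_i|)^{2N}}\le C,\qquad\int_{B_1}(u_i+u_i^p)\le C\mu_i^{N/2}.
\ee
\end{cor}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:taylor}, the coefficients of $P_i$ are $O(\mu_i^{2\sigma+s})$. This is \eqref{eq:c1} at $x=\xi_i$, and Taylor's formula gives it for all $x$.

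Now let $E_i\le C\mu_i^N$. Keeping only the integral over $B_1$ in \eqref{eq:w}, we see that $w_i\ge U/C$ in $D_i$. So $\int_{D_i}b_iU^2\le C\mu_i^N$ by \eqref{eq:convex}, which is the first bound in \eqref{eq:c2}. Since $U\ge\mu_i^N/C$ in $D_i'$, we also have
\[
\int_{D_i'}(b_iw_i+w_i^p)\le\int U^p+C\mu_i^{-N}E_i\le C.
\]
In the original variables, $\int_{B_2}(a_iu_i+u_i^p)\le C\mu_i^{N/2}$, and also $h_i\le C\mu_i^{-N/2}E_i\le C\mu_i^{N/2}$ in $B_{3/2}$. Integrating \eqref{eq:IE} over $B_1$ gives the second bound.
\end{proof}

In low dimensions \eqref{eq:balance} gives an obstruction of positive mass type. See De Nitti-K\"onig \cite{DK} for the role of the mass in the fractional Brezis-Nirenberg problem.

\begin{prop}\label{prop:mass}
Let $n<4\sigma$ and $\sigma\le1$. Suppose that $a_i=a$, that $G_i=G$ is the Green function of $B_{5/2}$, and that $\xi_i\to0$. Then
\[
\int_{B_{3/2}}a(y)G(0,y)^2\ud y\le-H(0,0).
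\]
\end{prop}

\begin{proof}
Proposition \ref{prop:E}(a) with $s=\gamma=n-4\sigma$ gives $\mu_i^N\le E_i\le C\mu_i^N$. Hence $b_i/E_i\le A_0\mu_i^{4\sigma-n}\to0$, and $\beta=-\beta'$ by \eqref{eq:balance}. In view of \eqref{eq:convex} and \eqref{eq:e}, this yields
\[
\limsup_{i\to\infty}\int_{B_2\setminus B_{\mu_iR_i}(\xi_i)}G(\xi_i,y)a(y)\,\mu_i^{-N/2}u_i(y)\ud y\le-H(0,0)\int U^p.
\]
By \eqref{eq:IE} and \eqref{eq:bubble}, $\liminf\mu_i^{-N/2}u_i(y)\ge G(y,0)\int U^p$ for $0<|y|<\frac32$. Fatou's lemma finishes the proof.
\end{proof}

\section{Construction of blow-up solutions}\label{sec:5}

Fix a radial $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. For a closed, possibly empty, set $\Sigma\subset\R^n\setminus B_6$, put
\[
Ku(x)=c_{n,\sigma}\chi(x)\int_\Sigma\frac{u(z)\ud z}{|x-z|^{n+2\sigma}},\qquad|\Sigma|_\sigma=\int_\Sigma\frac{\mathrm{d}z}{|z|^{n+2\sigma}}.
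\]
A nonempty $\Sigma$ is needed only for the regional equation. Given $V\in C_c^\infty(B_6)$, we look for solutions of
\be\label{eq:global}
(-\Delta)^\sigma u=u^p+Vu-Ku\quad\mbox{in }\R^n
\ee
of the form $u(\xi+\mu y)=\mu^{-N/2}w(y)$, where $w=U+\phi$, $|\xi|\le1$ and $0<\mu\le1$. Set
\begin{gather*}
b(y)=\mu^{2\sigma}V(\xi+\mu y),\qquad\cK w(y)=\mu^{\frac N2+2\sigma}Ku(\xi+\mu y),\\
f=bw-\cK w,\qquad\cN(\phi)=w^p-U^p-pU^{p-1}\phi.
\end{gather*}
Since $|u|\le C\mu^{N/2}\|w\|_N$ on $\Sigma$,
\be\label{eq:K}
|\cK w|+\mu^{-1}|\nabla\cK w|\le C|\Sigma|_\sigma\,\mu^n\|w\|_N,\qquad\mbox{and}\quad\mu^n\le C\mu^{2\sigma}U\ \mbox{ on }\operatorname{supp}\cK w.
\ee

\begin{lem}\label{lem:LS}
If $\eta:=\|V\|_{L^\infty}+|\Sigma|_\sigma$ is small, depending only on $n$ and $\sigma$, then the equation
\be\label{eq:LS}
\phi=SI(\cN(\phi)+f)
\ee
has a unique small solution in $X$, and $\|\phi\|_N\le C\eta$. The numbers
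\[
\lambda_j=\int(\cN(\phi)+f)Z_j,\qquad0\le j\le n,
\]
depend continuously on $V$ in the uniform norm. If they all vanish, then $u$ is a smooth, bounded, positive solution of \eqref{eq:global}, and $u(\xi)$ is comparable to $\mu^{-N/2}$. Finally, if $0\le s<N$ and $\eta$ is small depending also on $s$, then
\be\label{eq:weighted}
\|\phi\|_s\le C\|If\|_s.
\ee
\end{lem}

\begin{proof}
From $\jb y^N\le C(|y-z|^N+\jb z^N)$ we get
\[
\jb y^NI(\mu^{2\sigma}U\one_{B_{7/\mu}})(y)\le C\mu^{2\sigma}\int_{B_{7/\mu}}\big(\jb z^{-N}+|y-z|^{-N}\big)\ud z\le C.
\]
With \eqref{eq:K}, this shows that $w\mapsto I(bw-\cK w)$ has norm at most $C\eta$ on $X$. If $\|\phi\|_N,\|\psi\|_N\le r$ and $r$ is small, then
\be\label{eq:lip}
|\cN(\phi)|\le CU^{p-2}\phi^2,\qquad|\cN(\phi)-\cN(\psi)|\le CrU^{p-1}|\phi-\psi|.
\ee
The contraction principle gives $\phi$, its bound and its continuous dependence on $V$. Also $\|\phi\|_s\le C\eta\|\phi\|_s+C\|If\|_s$ by Lemma \ref{lem:lin}, which gives \eqref{eq:weighted}.

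Since $TZ_j=Z_j$, we have $\lambda_j=p\int U^{p-1}Z_jI(\cN(\phi)+f)$. If these numbers vanish, then $(1-T)\phi=I(\cN(\phi)+f)$, that is, $u=I(u^p+Vu-Ku)$. As $U/2\le w\le2U$, the function $u$ is positive and bounded. It is smooth by local regularity of Riesz potentials.
\end{proof}

Below, $\delta>0$ is small, and constants do not depend on $\delta$ or $\mu$.

\begin{lem}\label{lem:exp}
Let $\Sigma=\emptyset$, $2\le k<n-4\sigma$ and $|V(x)|\le C\delta(\mu+|x-\xi|)^k$. Put $\theta=\min\{1,\mu\jb y\}^2$ and $J_\mu=\int\theta\jb y^kU^2$, so that $J_\mu\to0$ as $\mu\to0$. Then
\[
\lambda_j=\int bUZ_j+O(\delta^2\mu^{2\sigma+k}J_\mu).
\]
\end{lem}

\begin{proof}
We have $|f|\le C\delta\mu^{2\sigma+k}\jb y^{k-N}$. By \eqref{eq:riesz} and \eqref{eq:weighted} with $s=n-4\sigma-k$,
\[
|\phi|\le C\delta(\mu\jb y)^{2\sigma+k}U.
\]
Since also $|\phi|\le C\delta U$, we get $|\phi|\le C\delta\theta U$. These bounds and \eqref{eq:lip} give $|\cN(\phi)|+|b\phi|\le C\delta^2\mu^{2\sigma+k}\theta\jb y^kU$. It remains to use $|Z_j|\le U$.
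\end{proof}

\begin{prop}\label{prop:high}
Theorem \ref{thm:3}(ii) holds if $\gamma<n-4\sigma$.
\end{prop}

\begin{proof}
Take $P$ from Lemma \ref{lem:poly}(ii). Let $g\ge0$ be smooth and nonincreasing on $[0,\infty)$, with $g(r)=1-r^2$ near $0$ and $g(r)=0$ for $r\ge5$. Since $\Lambda(1)>0$, we can fix $\bar\tau>0$ with $\Lambda(P+\bar\tau)>0$. Take $\xi=0$, $\Sigma=\emptyset$ and
\[
V(x)=\delta g(|x|)\mu^\gamma\big(P(x/\mu)+\tau\big)\ge0,\qquad0\le\tau\le\bar\tau.
\]
By uniqueness $\phi$ is even, so $\lambda_j=0$ for $j\ge1$. By Lemma \ref{lem:exp},
\[
\frac{\lambda_0}{\delta\mu^{2\sigma+\gamma}}=\int g(\mu|y|)(P+\tau)UZ_0+O(\delta J_\mu).
\]
This is positive for $\tau=\bar\tau$ and small $\mu$. For $\tau=0$ the integral equals
\[
g(\mu)\Lambda(P)-\int\big(g(\mu)-g(\mu|y|)\big)Z_0\,PU.
\]
The last integrand is nonnegative, because $Z_0$ has the sign of $|y|-1$. Outside a fixed ball it is at least $c\,\theta\jb y^\gamma U^2$. Since $\theta$ is radially nondecreasing, the last integral is at least $c'J_\mu$. As $\Lambda(P)\le0$, we get $\lambda_0<0$ at $\tau=0$ once $\delta$ is fixed small.

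Hence for every small $\mu$ some $\tau\in(0,\bar\tau)$ gives $\lambda_0=0$. As $\mu\to0$, the potentials converge in $C^\infty$ to $\delta g(|x|)|x|^\gamma$, and $V(0)\ge\delta P(0)\mu^\gamma\ge c\,u(0)^{-2\gamma/N}$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $P_*\ge0$ be an even polynomial, independent of $y_n$, of degree $k$ with $4\le k<n-4\sigma$. If $\Lambda(P_*)<0$, then some smooth $a\ge0$ has order $k$ at $0$ and has $0$ as a blow-up point.
\end{prop}

\begin{proof}
Let $Q\ge0$ be the leading homogeneous part of $P_*$. By \eqref{eq:hom} there is $t>0$ with $\Lambda(P_*+t\jb y^2)=0$. For $\tau=(\tau_0,\tau')$ in the ball $\mathcal B=\{|\tau|\le t\}\subset\R^{n+1}$, put
\[
P_\tau=P_*+t\jb y^2+\tau_0+\tau'\cdot y\ge0.
\]
Then $\int P_\tau UZ_j=c_j\tau_j$ with constants $c_j>0$.

Let $\xi_i=(0,\dots,0,2^{-i})$ for $i\ge1$. Take cutoffs $0\le\chi_i\le1$, equal to $1$ near $\xi_i$ and supported in the disjoint balls $B_{2^{-i-2}}(\xi_i)$. For $(\tau^i)\in\mathcal B^{\mathbb N}$ define
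\[
V(x)=\delta\chi(x)\Big[Q(x)+\sum_{i\ge1}\chi_i(x)\Big(\mu_i^kP_{\tau^i}\Big(\frac{x-\xi_i}{\mu_i}\Big)-Q(x)\Big)\Big]\ge0.
\]
Since $Q(x)=Q(x-\xi_i)$, the $i$-th summand tends to $0$ in $C^\infty$ as $\mu_i\to0$, uniformly in $\tau^i$. Choose $\mu_i\le2^{-i}$ so small that its $C^i$ norm is at most $2^{-i}$. Then $V$ is smooth and has order $k$ at $0$. In the uniform norm it depends continuously on $(\tau^i)$, for the product topology. Moreover $V\le C\delta(\mu_i+|x-\xi_i|)^k$ for every $i$, because on the support of $\chi_l$, $l\ne i$, we have $V\le C\delta2^{-lk}$ and $|x-\xi_i|\ge2^{-l-2}$.

Let $\lambda^i_j$ be the numbers of Lemma \ref{lem:LS} for $(\xi_i,\mu_i)$. By Lemma \ref{lem:exp},
\[
r^i_j:=\tau^i_j-\frac{\lambda_j^i}{c_j\delta\mu_i^{2\sigma+k}}\to0\qquad\mbox{as }\mu_i\to0,
\]
for each $i$, uniformly in all the other parameters. Decrease each $\mu_i$ so that $|r^i|\le t$. By the Schauder-Tychonoff theorem, the map $(\tau^i)\mapsto(r^i)$ has a fixed point in $\mathcal B^{\mathbb N}$. There all $\lambda_j^i$ vanish, and we take $a=V$.
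\end{proof}

In the last construction the potential is prescribed in $B_3$, and it is balanced by a sign-changing term placed outside $B_3$. Let
\[
\epsilon_\mu=\mu^{n-4\sigma}\ \mbox{ if }n>4\sigma,\qquad\epsilon_\mu=\frac1{\ln(1/\mu)}\ \mbox{ if }n=4\sigma,\qquad\epsilon_\mu=1\ \mbox{ if }n<4\sigma.
\]

\begin{prop}\label{prop:low}
Let $k$ be the least nonnegative even integer greater than $n-4\sigma$. There are $\delta,\mu_0>0$, depending only on $n$ and $\sigma$, with the following property. If $\mu\le\mu_0$, $a\in C^\infty(B_4)$ and
\be\label{eq:hyp}
|a(x)|+\frac{|a(x)-a(-x)|}{|x|}\le\delta^2(|x|^k+\epsilon_\mu)\ \mbox{ in }B_4\setminus\{0\},\qquad|\Sigma|_\sigma\le\delta^2\epsilon_\mu,
\ee
then there is a smooth, bounded $u>0$ on $\R^n$ such that $(-\Delta)^\sigma u=u^p+au-Ku$ in $B_3$ and $u(0)$ is comparable to $\mu^{-N/2}$.
\end{prop}

\begin{proof}
Fix a radial $\zeta\in C_c^\infty(B_5\setminus\bar B_4)$ with $\zeta\ge0$ and $\zeta\not\equiv0$. Take $\xi=0$ and
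\[
V=\chi a+\zeta(x)(\tau_0+\tau'\cdot x),\qquad|\tau|\le\delta.
\]
Then $|\phi|\le C\delta U$. Let $W=\mu^{2\sigma}\big((\mu\jb y)^k+\epsilon_\mu\big)\one_{B_{5/\mu}}$. We claim that
\be\label{eq:W}
IW\le C,\qquad I(WU)\le C\mu^N,\qquad\int WU\le C,\qquad\int WU^2\le C\mu^N.
\ee
The first bound holds because $W\le C\mu^{2\sigma}\one_{B_{5/\mu}}$. For the second, consider $\int_{B_{5/\mu}}|y-z|^{-N}\jb z^{l-N}\ud z$. If $l\le N$ it is largest at $y=0$, and if $l>N$ we use $\jb z\le C/\mu$. So it is at most $C\mu^{n-4\sigma-k}$ for $l=k$, and at most $C\mu^{n-4\sigma}/\epsilon_\mu$ for $l=0$. The last two bounds follow from the first two at $y=0$.

Write $f=f_1+f_2+b\phi$, where
\[
f_1=\mu^{2\sigma}\zeta(\mu y)(\tau_0+\mu\tau'\cdot y)U,\qquad f_2=\mu^{2\sigma}(\chi a)(\mu y)U-\cK w.
\]
Let $g^o(y)=\frac12(g(y)-g(-y))$ denote the odd part. By \eqref{eq:hyp}, \eqref{eq:K} and \eqref{eq:lip},
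\begin{align*}
|f_1|&\le C\delta WU,&|f_1^o|&\le C\delta\mu\jb yWU,\\
|f_2+b\phi|&\le C\delta^2WU,&|(f_2+b\phi)^o|&\le C\delta^2\mu\jb yWU+C\delta W|\phi^o|,\\
|\cN(\phi)|&\le C\delta U^{p-1}|\phi|,&|\cN(\phi)^o|&\le C\delta U^{p-1}|\phi^o|.
\end{align*}
From \eqref{eq:weighted} and \eqref{eq:W} we get $\|\phi\|_0\le C\delta\mu^N$. Next take odd parts in \eqref{eq:LS}. Lemma \ref{lem:lin} with $s=-1$ and \eqref{eq:odd} with $t=1$ give
\[
\|\phi^o\|_{-1}\le C\delta\|I(U^{p-1}+W)\|_0\,\|\phi^o\|_{-1}+C\delta\mu\|I(WU)\|_0.
\]
Since $I(U^{p-1})$ is bounded, $\|\phi^o\|_{-1}\le C\delta\mu^{N+1}$.

Recall that $|Z_0|\le U$, and that for $j\ge1$ the function $Z_j$ is odd with $|Z_j|\le CU/\jb y$. The bounds above and \eqref{eq:W} show that $\cN(\phi)+f_2+b\phi$ contributes $O(\delta^2\mu^N)$ to $\lambda_0$ and $O(\delta^2\mu^{N+1})$ to $\lambda_j$, $j\ge1$. The contribution of $f_1$ is computed by the substitution $x=\mu y$. We obtain
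\[
\mu^{-N}\lambda_0=c_0(\mu)\tau_0+O(\delta^2),\qquad\mu^{-N-1}\lambda_j=c_j(\mu)\tau_j+O(\delta^2)\quad(j\ge1),
\]
where each $c_j(\mu)$ is independent of $\tau$ and has a positive limit as $\mu\to0$. If $\delta$ and $\mu_0$ are small, Brouwer's theorem gives $\tau$ with $|\tau|\le\delta$ for which all $\lambda_j$ vanish.
\end{proof}

\section{Proof of the main theorems}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose that one of the estimates fails. Then there are $a_i$, $u_i$ and $x_i\in\bar B_1$, with $\rho_i=u_i(x_i)^{-2/N}\le1$, such that one of
\[
\rho_i^{k-s}|\nabla^ka_i(x_i)|,\qquad\int_{B_{3/2}}\frac{a_i(y)\ud y}{(\rho_i+|x_i-y|)^{2N}},\qquad\rho_i^{-N/2}\int_{B_1}(u_i+u_i^p)
\]
tends to infinity. In the third case $x_i$ is a maximum point of $u_i$ on $\bar B_1$, so that this quantity controls the left side of \eqref{eq:harnack}. Call the divergent quantity $Q_i$. In each case $\rho_i\to0$.

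Apply Lemma \ref{lem:bubble} with $L_i\to\infty$ chosen so that $L_i\rho_i\to0$ and $L_i\le\ln Q_i$. Then $\mu_i\le C\rho_i$ and
\[
\mu_i+|y-\xi_i|\le CL_i(\rho_i+|y-x_i|)\quad\mbox{for all }y.
\]
Corollary \ref{cor:E} gives $Q_i\le CL_i^{s-k}$, $Q_i\le CL_i^{2N}$ and $Q_i\le C$, respectively. Each is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(i) Note that $a_i\to a$ in $C^{\kappa-1}$ and $a\in C^{\kappa-1,1}$. If $\gamma<n-4\sigma$, use \eqref{eq:rate} with $s=\kappa$. Otherwise \eqref{eq:int} and Fatou's lemma give
\[
\int_{B_{3/2}}a(y)|y-\bar x|^{-2N}\ud y<\infty.
\]
Suppose that $a$ has order $l<\kappa$ at $\bar x$. Then $l$ is even because $a\ge0$, and so $l\le n-4\sigma=2N-n$. This makes the integral diverge, a contradiction. The uniform bound follows by the Arzel\`a-Ascoli theorem.

(ii) If $\gamma<n-4\sigma$, this is Proposition \ref{prop:high}. Otherwise apply Proposition \ref{prop:low} with $\Sigma=\emptyset$ and $\mu=\mu_i\to0$. Take $a_i=\delta^2(|x|^\kappa+\mu_i^{n-4\sigma})$ if $n>4\sigma$, and $a_i=\delta^2|x|^\kappa$ if $n\le4\sigma$.
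\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
(i) Let $k$ be as in Proposition \ref{prop:low}. Since $a\ge0$, its order at $0$ is at least $k$. As $k$ is even, $|a(x)|\le C|x|^k$ and $|a(x)-a(-x)|\le C|x|^{k+1}$ near $0$. Hence, for a small fixed $r$, the potential $r^{2\sigma}a(r\cdot)$ satisfies \eqref{eq:hyp} for all $\mu$, with $\Sigma=\emptyset$. Let $\mu\to0$ and scale back. The converse is Theorem \ref{thm:3}(i), after scaling.

(ii) Write $y=(y',y_n)$ and $\nu_l=\int|y'|^{2l}U^2\big/\int U^2$. Beta integrals and \eqref{eq:hom} give, as long as the integrals converge,
\[
\frac{\nu_{l+1}}{\nu_l}=\frac{n-1+2l}{n-4\sigma-2-2l},\qquad\Lambda(|y'|^{2l})=c\,(\sigma+l)\nu_l,
\]
with $c>0$ independent of $l$. Thus $\Lambda((|y'|^2-t)^2)<0$ for some $t$ if and only if $(\sigma+1)^2\nu_1^2>\sigma(\sigma+2)\nu_2$. This inequality is equivalent to
\[
N^2-\big(4(\sigma+1)^2+1\big)N+2(\sigma+1)(\sigma+2)>0,
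\]
which holds for $n\ge n_1+1$. Proposition \ref{prop:fixed} then applies with $k=4$.

For $\sigma=1$ and $n=15,16,17$, the matrix $\big((1+j+l)\nu_{j+l}\big)_{0\le j,l\le2}$ has determinant $-15.5$, $-39.0$ and $-33.5$, respectively, rounded to one decimal. So $\Lambda(q(|y'|^2)^2)<0$ for some polynomial $q$ of degree at most $2$. By Lemma \ref{lem:poly}(i) the degree is exactly $2$, and Proposition \ref{prop:fixed} applies with $k=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Since $B_1\subset\om$, we have $A\le C$. In $B_{3/4}$ the function $A_\om$ is comparable to $A$, and $|\nabla A_\om|\le CA_\om$. Let $x_0\in\bar B_{1/2}$ and $r=\frac1{12}$, and extend $u$ by zero. Then $\tilde u=r^{N/2}u(x_0+r\cdot)$ solves \eqref{eq:main} with $a=r^{2\sigma}A_\om(x_0+r\cdot)$.

(i) If $\rho=\tilde u(0)^{-2/N}\le1$, then \eqref{eq:int} gives $A\int_{B_1}(\rho+|y|)^{-2N}\ud y\le C$. Hence $A\rho^{4\sigma-n}\le C$ if $n>4\sigma$, and $A\ln(1/\rho)\le C$ if $n=4\sigma$. Since $A\le C$, this proves (i).

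(ii) Let $\om'=3\om\supset B_6$, $\Sigma=\R^n\setminus\om'$ and $a=A_{\om'}$. For smooth bounded $u$ on $\R^n$,
\[
(-\Delta)^\sigma u=(-\Delta_{\om'})^\sigma u+au-Ku\quad\mbox{in }B_3.
\]
So each function $u$ given by Proposition \ref{prop:low} yields the solution $3^{N/2}u(3\,\cdot)|_\om$ of \eqref{eq:reg}. Since $\|a\|_{C^1(B_4)}+|\Sigma|_\sigma\le CA$, condition \eqref{eq:hyp} holds as soon as $C_1A\le\epsilon_\mu$, for some $C_1=C_1(n,\sigma)$. Let $A$ be small. If $n\ge4\sigma$, we choose $\mu\le\mu_0$ with $\epsilon_\mu=C_1A$, and $M(\om)\ge c\mu^{-N/2}$ gives the stated bounds. If $n<4\sigma$, every $\mu\le\mu_0$ is allowed, so $M(\om)=\infty$.

Finally, suppose that $n<4\sigma$ and $M(\om)=\infty$. Choose $x_0$ to be a blow-up point. Lemma \ref{lem:bubble} and Proposition \ref{prop:mass} give $\int_{B_1}a\,G(0,\cdot)^2\le-H(0,0)$. For $\sigma$ close to $n/4$, the explicit formulas give $G(0,y)\ge c|y|^{-N}$ and $a\ge c$ in $B_1$, and $|H(0,0)|\le C$, with constants depending only on $n$ and $\om$. Since $\int_{B_1}|y|^{-2N}\ud y=|\mathbb S^{n-1}|/(4\sigma-n)$, the number $4\sigma-n$ is bounded below by a positive constant depending only on $n$ and $\om$. This proves the last assertion.
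\end{proof}

\end{document}
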